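\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mtheorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\title[Random monotone maps without splitting]{Random iterations of monotone maps without splitting: a dichotomy for stationary measures and generic exponential synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider i.i.d.\ compositions of maps of a subset of $\R^k$ that preserve or reverse the order given by a cone. We prove that every ergodic stationary measure either lies on at most two unordered Lipschitz hypersurfaces, or collapses exponentially fast onto finitely many random points. No continuity, compactness, moment or mixing hypothesis is needed. For continuous maps of a compact set with no invariant subset of the first kind, we obtain exponential local synchronization at every point, finitely many ergodic stationary measures, exponential convergence in law up to a period, and a functional central limit theorem. In every dimension and every $C^r$ topology, these conclusions hold for an open and dense set of pairs of monotone maps of a convex body into its interior.
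\end{abstract}

\maketitle

\section{Introduction}

A family $\{f_\alpha\}_{\alpha\in E}$ of self-maps of a set $S\subset\R^k$ and an independent and identically distributed (i.i.d.) sequence $\{X_n\}$ in $E$ define the Markov chain
\[
Z_n=f_{X_{n-1}}\circ\dots\circ f_{X_0}(Z_0).
\]
This paper asks when monotonicity of the maps, with no contraction assumed, forces orbits driven by the same sequence to approach each other.

In dimension one the answer is that it almost always does, at least locally. Kleptsyn and Volk \cite{KV} proved that generic random interval diffeomorphisms have finitely many ergodic stationary measures, all with negative Lyapunov exponent. Malicet \cite{Mal} proved that random circle homeomorphisms, or continuous injective interval maps, with no common invariant measure almost surely contract a neighbourhood of any given point exponentially fast. His proof rests on an invariance principle for one-dimensional fibres. Barrientos and Malicet \cite{BM} developed the consequences of negative exponents on general compact spaces.

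In higher dimension the theory has relied on global hypotheses. The splitting condition of Dubins and Freedman \cite{DF} was carried to $\R^k$ by Bhattacharya and Lee \cite{BL}. It asks that some compositions send the whole space below its image by other compositions. Matias and Silva \cite{MS} used a strict form of it, for increasing and decreasing maps, to obtain a pullback attractor and, under a boundedness assumption, exponential synchronization and a functional central limit theorem. Related conditions, under which two copies of the chain exchange their order, appear in \cite{KS,BS,FS}; Butkovsky and Scheutzow \cite{BS} get exponential rates by adding a Lyapunov function. Chueshov and Scheutzow \cite{CS} and Flandoli, Gess and Scheutzow \cite{FGS} assume that all transition probabilities converge to the same limit, and obtain synchronization in probability without a rate. Each of these hypotheses excludes systems with more than one stationary measure. Several stationary measures are allowed in \cite{SZ}, for gradient steps that act on each coordinate separately.

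There is a real obstacle to a general theory. As Smale \cite{Sm} observed, a monotone system in dimension $k$ can carry arbitrary dynamics of dimension $k-1$ on a hypersurface whose points are pairwise incomparable. We prove that this is the only obstacle, and that it is generically absent.

Theorem \ref{t.dich} concerns an arbitrary ergodic stationary measure of measurable monotone maps. Unless it is confined to such hypersurfaces, it synchronizes almost surely at an exponential rate, into finitely many clusters. This is so however slowly the chain mixes. Theorem \ref{t.sync} extends to every dimension the picture that Malicet obtained for interval maps. Theorem \ref{t.gen} shows that its hypothesis is open and dense already for two maps, and that negative Lyapunov exponents are generic. For i.i.d.\ noise, this extends to all dimensions the two conclusions of \cite{KV} quoted above. It is also a random counterpart of the generic convergence theorems of Hirsch \cite{Hi} and Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak \cite{PT}. Theorem \ref{t.clt} is a functional central limit theorem.

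The main step combines an estimate forward in time with one backward in time. Take two ordered orbits. By the ergodic theorem, at a positive fraction of times they are enclosed between two fresh stationary orbits. If an increasing set separates the original orbits at time $n$, it separates all the enclosing pairs too. Read backwards from time $n$, each of these separations has small conditional probability. This turns convergence with no rate into exponential convergence. Counting the compositions whose image covers a given point goes back to Kudryashov \cite{Ku}, and is used in \cite{MS}, where global splitting makes the forward estimate unnecessary. Other borrowed ideas are credited where they occur.

\subsection*{Organization of the paper}
Section \ref{s.state} contains the definitions and statements. Theorem \ref{t.dich} and Corollary \ref{c.one} are proved in Section \ref{s.dich}, and Theorem \ref{t.sync} and Corollary \ref{c.glob} in Section \ref{s.sync}. Sections \ref{s.gen} and \ref{s.clt} treat Theorems \ref{t.gen} and \ref{t.clt}.

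\section{Statements of results}\label{s.state}

\subsection{General setting}
Let $K\subset\R^k$ be a Borel convex cone that contains $0$, has non-empty interior, and whose closure contains no line. After a linear change of coordinates we assume that $K\subset[0,\infty)^k$. Write $x\le y$ if $y-x\in K$, and $x\ll y$ if $y-x\in\inte K$. We fix $\mathbf e\in\inte K$, let $\ell(x)$ be the sum of the coordinates of $x$, and use the norm $|x|=\sum_i|x_i|$.

Let $S\subset\R^k$ be a Borel set, $(E,\nu)$ a probability space, and $(\alpha,x)\mapsto f_\alpha(x)$ a measurable map from $E\times S$ to $S$. We always assume that the maps are \emph{monotone}: there is a measurable sign $s_\alpha\in\{1,-1\}$ such that
\[
x\le y\quad\Longrightarrow\quad s_\alpha f_\alpha(x)\le s_\alpha f_\alpha(y).
\]
The map $f_\alpha$ is \emph{increasing} if $s_\alpha=1$. The $J$-monotone maps of \cite{MS} are monotone when $K$ is an open orthant together with the origin. We put $\kappa=1$ if all the signs equal $1$, and $\kappa=2$ otherwise.

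The noise space is $\Omega=E^{\mathbb N}$, with the measure $\PP=\nu^{\mathbb N}$ and the shift $\sigma$. We write $f^n_\omega=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}$ and
\[
P\phi=\int\phi\circ f_\alpha\,d\nu(\alpha),\qquad T\mu=\int f_\alpha\mu\,d\nu(\alpha),
\]
where $f_\alpha\mu$ is the image measure. A probability measure $\mu$ is \emph{stationary} if $T\mu=\mu$. It is \emph{ergodic} if it is extremal among stationary measures; equivalently, $\PP\otimes\mu$ is ergodic for $(\omega,x)\mapsto(\sigma\omega,f_{\omega_0}(x))$, see \cite{Ki}. A closed set $M\subset S$ is \emph{invariant} if $f_\alpha(M)\subset M$ for $\nu$-almost every $\alpha$. It is \emph{minimal} if it is minimal among non-empty closed invariant sets.

\begin{definition}
A set is \emph{unordered} if it contains no pair $x\ll y$. It is \emph{flat} if it contains no chain $x_0\ll\dots\ll x_\kappa$.
\end{definition}

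Write points of $\R^k$ as $y+t\mathbf e$ with $y\in\ker\ell$. For some $C_0$ we have
\begin{equation}\label{e.cone}
\{C_0|y|\le t\}\subset K\subset\{|y|\le C_0t\}.
\end{equation}
Hence an unordered set lies in the graph of a Lipschitz function on $\ker\ell$. A set with no $\ll$-chain of $j+1$ points is a union of $j$ unordered sets: sort its points by the length of the longest chain ending at them. So a flat set lies in $\kappa$ Lipschitz hypersurfaces.

\subsection{Stationary measures}
Since $S$ may be unbounded, we use the metric $\rho(x,y)=\sum_i|\arctan x_i-\arctan y_i|$. On bounded sets it is Lipschitz equivalent to the usual one.

\begin{mtheorem}\label{t.dich}
Let $\mu$ be an ergodic stationary measure whose support is not flat or, more generally, such that
\begin{equation}\label{e.comp}
\mu^{\kappa+1}\{(x_0,\dots,x_\kappa)\colon x_0\le\dots\le x_\kappa\}>0.
\end{equation}
Then there are $q<1$ and an integer $d\ge1$ with the following properties.
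\begin{enumerate}
\item[(i)] For almost every $\omega$ there are $d$ disjoint Borel sets, each of $\mu$-measure $1/d$, such that
\[
\rho(f^n_\omega(x),f^n_\omega(y))=O(q^n)
\]
whenever $x$ and $y$ lie in the same set.
\item[(ii)] For almost every $\omega$, the measures $(f_{\omega_0}\circ\dots\circ f_{\omega_{n-1}})\mu$ converge weakly to the uniform measure on a set of exactly $d$ points.
\item[(iii)] If the maps are continuous and $\supp\mu$ is not flat, then for $\PP\otimes\mu$-almost every $(\omega,x)$ there is a neighbourhood $U$ of $x$ in $S$ with $\diam_\rho f^n_\omega(U)=O(q^n)$.
\end{enumerate}
\end{mtheorem}

Condition \eqref{e.comp} holds whenever $\supp\mu$ has Hausdorff dimension greater than $k-1$, and it always holds if $k=1$. If $\int\log(1+|x|)\,d\mu<\infty$, then $1+|f^n_\omega(x)|=e^{o(n)}$ almost everywhere. In that case (i) also holds for the Euclidean distance, after increasing $q$ and removing null sets.

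\begin{remark}
No conclusion is possible in the flat case. Let $g_\alpha$ be any $L$-Lipschitz self-maps of $\ker\ell$. By \eqref{e.cone}, the maps $y+t\mathbf e\mapsto g_\alpha(y)+C_0^2Lt\mathbf e$ are increasing, and they restrict to $g_\alpha$ on $\ker\ell$. Decreasing maps do require $\kappa=2$. Indeed, if the $g_\alpha$ preserve a bounded set $B$ and $t$ is large, then the maps $y\pm t\mathbf e\mapsto g_\alpha(y)\mp t\mathbf e$ are decreasing on $(B+t\mathbf e)\cup(B-t\mathbf e)$.
\end{remark}

\begin{corollary}\label{c.one}
Suppose that the maps are increasing, that $\mu$ is an ergodic stationary measure, and that $\supp\mu$ contains a connected open subset of $\R^k$ of full measure. Then $d=1$, and there is a set $S_0$ of full measure such that, for all $x,y\in S_0$, almost surely $\rho(f^n_\omega(x),f^n_\omega(y))=O(q^n)$. If every $T\delta_x$ is absolutely continuous with respect to $\mu$, one can take $S_0=S$.
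\end{corollary}

For example, consider $dZ=b(Z)\,dt+dB$ in $\R^k$, where $B$ is a Brownian motion and $b$ is Lipschitz with $\partial_jb_i\ge0$ for $i\ne j$. The time-one maps are increasing, and the transition probabilities are equivalent to Lebesgue measure. So the mere existence of a stationary probability measure implies that any two solutions almost surely synchronize exponentially fast in the metric $\rho$, along integer times.

\subsection{Synchronization}
To control every initial point we make the following assumption.

\begin{assumption}\label{A}
The set $S$ is compact, the maps $f_\alpha$ are continuous, and no non-empty closed invariant set is flat.
\end{assumption}

For increasing maps and $k=1$, the last condition means that there is no common fixed point. In any dimension it holds for $f_\alpha=g+\xi_\alpha$ if the support of the noise $\xi$ contains a $\ll$-chain of $\kappa+1$ points, however close together. It also follows from the $J$-splitting condition of \cite{MS}: if $g(S)\ll h(S)$ for $J$-monotone compositions $g$ and $h$, then $g(g(x))$, $g(h(x))$ and $h(x)$ form a chain in some order.

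Let $W_1$ denote the $1$-Wasserstein distance.

\begin{mtheorem}\label{t.sync}
Under Assumption \ref{A}, there are $q<1$, $C<\infty$ and an integer $p\ge1$ such that the following hold.
\begin{enumerate}
\item[(i)] For every $x\in S$ and almost every $\omega$, there is a neighbourhood $U$ of $x$ in $S$ with $\diam f^n_\omega(U)=O(q^n)$.
\item[(ii)] There are finitely many ergodic stationary measures $\mu_1,\dots,\mu_m$. Their supports are pairwise disjoint and are exactly the minimal sets. For every $x\in S$, almost surely $\frac1n\sum_{j<n}\delta_{f^j_\omega(x)}$ converges to one of the $\mu_i$.
\item[(iii)] For every probability measure $\varsigma$ on $S$ there is a probability measure $\varsigma^*$ with $T^p\varsigma^*=\varsigma^*$ and
\[
W_1(T^n\varsigma,T^n\varsigma^*)\le Cq^n\qquad\text{for all }n\ge0.
\]
\end{enumerate}
\end{mtheorem}

For the contraction of the whole space, which \cite{MS} derives from splitting, we get a necessary and sufficient condition.

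\begin{corollary}\label{c.glob}
Under Assumption \ref{A}, suppose that $S$ is connected and that the maps are increasing and send $S$ into its interior. Then the stationary measure is unique if and only if $\EE\diam f^n_\omega(S)\le Cq^n$ for some $C<\infty$, some $q<1$ and all $n$.
\end{corollary}

\subsection{Generic synchronization}
Let $K$ be closed, and let $S$ be compact and convex with non-empty interior. Fix $N\ge2$, signs $s_1,\dots,s_N$, and a probability vector $\nu$ on $E=\{1,\dots,N\}$ with positive entries. For $r\in\{0,1,\dots,\infty\}$, let $\mathcal M^r$ be the space of $N$-tuples of $C^r$ monotone maps $f_i\colon S\to\inte S$ with these signs, with the $C^r$ topology. Let $\mathcal G^r\subset\mathcal M^r$ be the set of tuples that satisfy Assumption \ref{A}. It does not depend on $\nu$.

\begin{mtheorem}\label{t.gen}
For every $k\ge1$ and $r\in\{0,1,\dots,\infty\}$ the following hold.
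\begin{enumerate}
\item[(i)] The set $\mathcal G^r$ is open and dense in $\mathcal M^r$.
\item[(ii)] If $r\ge1$, then for every tuple in an open and dense subset of $\mathcal M^r$, independent of $\nu$, there is $\lambda<0$ such that for every $x\in S$, almost surely
\[
\limsup_{n\to\infty}\frac1n\log\|Df^n_\omega(x)\|\le\lambda .
\]
\item[(iii)] If all the signs equal $1$, then $\mathcal G^0$ is the interior of the set of tuples in $\mathcal M^0$ for which conclusion (i) of Theorem \ref{t.sync} holds with some $q<1$.
\end{enumerate}
\end{mtheorem}

By (ii), generic smooth monotone systems are mostly contracting in the sense of \cite{BM}, so the results of that work apply to them. By (iii), for increasing maps Assumption \ref{A} is necessary and sufficient for robust local synchronization.

\subsection{Functional central limit theorem}
Let $\Omega_i(x)$ be the event that the limit in Theorem \ref{t.sync}(ii) is $\mu_i$.

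\begin{mtheorem}\label{t.clt}
Under Assumption \ref{A}, let $\phi\colon S\to\R$ be Lipschitz. There are $\beta_1,\dots,\beta_m\ge0$ such that, whenever $\PP(\Omega_i(x))>0$, the process
\[
t\mapsto\frac1{\sqrt n}\sum_{j=0}^{[nt]}\Big(\phi(f^j_\omega(x))-\int\phi\,d\mu_i\Big),
\]
conditioned on $\Omega_i(x)$, converges in distribution in $D[0,\infty)$ to $\beta_i$ times a standard Brownian motion.
\end{mtheorem}

\section{Proof of Theorem \ref{t.dich}}\label{s.dich}

The central estimate does not depend on the dimension. Let $Y$ be a standard Borel space with a partial order. Assume that $O=\{(a,b)\colon a\le b\}$ is Borel, and that countably many bounded increasing Borel functions separate points. Let $\{F_\alpha\}$ be a measurable family of increasing self-maps of $Y$. We keep the notation $P$, $T$ and $F^n_\omega$, and write
\[
F_{t,n}=F_{\omega_{n-1}}\circ\dots\circ F_{\omega_t},\qquad x_n=F^n_\omega(x).
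\]

\begin{theorem}\label{t.key}
Let $\mu$ be an ergodic stationary measure on $Y$ with $\mu^2(O)>0$. There are $q<1$ and a Borel set $Y_0$ of full measure, with $T\delta_x(Y_0)=1$ for all $x\in Y_0$, such that the following holds. For all $a\le b$ in $Y_0$ and every bounded increasing Borel function $\phi$, almost surely
\[
\phi(b_n)-\phi(a_n)=O(q^n).
\]
\end{theorem}

We first prove an averaged version, with no rate but uniform in $\phi$. Its last step is the order-exchange argument of \cite{KS,BS,FS}. The point is that ergodicity alone produces the exchange.

\begin{lemma}\label{l.eta}
Let
\[
\eta_L=\sup_\phi\int_O\big(P^L\phi(b)-P^L\phi(a)\big)\,d\mu^2(a,b),
\]
where $\phi$ ranges over the increasing Borel functions from $Y$ to $[0,1]$. Then $\eta_L\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $(A_n,B_n)$ be two copies of the chain driven by independent noises, with transition operator $Q=P\otimes P$. For a function $G$ on $Y^2$ put $G^*(a,b)=G(b,a)$. We claim that
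\begin{equation}\label{e.sym}
\lim_{n\to\infty}\int_O\Big|\frac1n\sum_{j<n}Q^j(G-G^*)\Big|\,d\mu^2=0\qquad\text{for all }G\in L^1(\mu^2).
\end{equation}
Suppose first that $G(a,b)=\phi(a)\psi(b)$ with $\phi,\psi$ bounded and increasing. For $a\le b$,
\[
|Q^j(G-G^*)(a,b)|\le\|\phi\|_\infty\big(P^j\psi(b)-P^j\psi(a)\big)+\|\psi\|_\infty\big(P^j\phi(b)-P^j\phi(a)\big).
\]
The Ces\`aro means of the right side tend to $0$ in $L^1(\mu^2)$, since $\mu$ is ergodic. Differences of bounded increasing Borel functions form an algebra that generates the Borel $\sigma$-algebra, so these functions $G$ span a dense subspace of $L^1(\mu^2)$. As $Q$ is a contraction, \eqref{e.sym} follows.

Let $H(a,b)$ be the probability, starting from $(a,b)$, that $B_n\le A_n$ for infinitely many $n$. Both $H$ and $H^*$ are fixed by $Q$, so \eqref{e.sym} gives $H=H^*$ almost everywhere on $O$. By Poincar\'e recurrence for the stationary measure $\mu^2$, we have $H^*=1$ almost everywhere on $O$. Hence, for almost every $(a,b)\in O$, the time $\tau=\min\{n\colon B_n\le A_n\}$ is almost surely finite.

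For increasing $\phi\colon Y\to[0,1]$, the sequence $P^{L-n}\phi(B_n)-P^{L-n}\phi(A_n)$, $0\le n\le L$, is a martingale. It is at most $1$, and it is non-positive at time $\tau$ if $\tau\le L$. By optional stopping, $P^L\phi(b)-P^L\phi(a)$ is at most the probability that $\tau>L$. Dominated convergence ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.key}]
\emph{Step 1: good times have positive density.} Put
\[
g_-(x)=\mu\{u\colon u\le x\},\qquad g_+(x)=\mu\{v\colon x\le v\}.
\]
Both functions have integral $\mu^2(O)>0$. By ergodicity there is $m\ge1$ such that $c=\int g_-\,P^mg_+\,d\mu>0$. Let $Y_0$ be the set of points $x$ for which, almost surely, the Ces\`aro means of $g_+(x_t)$ and of $g_-(x_t)g_+(x_{t+m})$ converge to $\mu^2(O)$ and $c$, respectively. Then $\mu(Y_0)=1$ by Birkhoff's theorem, and $T\delta_x(Y_0)=1$ for $x\in Y_0$ by the Markov property.

Fix $a\le b$ in $Y_0$. The numbers $g_+(a_t)-g_+(b_t)$ are non-negative, and their Ces\`aro means tend to $0$. Therefore, almost surely,
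\[
\frac1n\sum_{t<n}g_-(a_t)\,g_+(b_{t+m})\longrightarrow c.
\]
Enlarge the probability space by independent variables $u_t,v_t$, $t\ge0$, with law $\mu$ and independent of $\omega$. Call $t$ \emph{good} if
\[
u_t\le a_t\qquad\text{and}\qquad b_{t+m}\le v_t.
\]
Given $\omega$, these events are independent and have probabilities $g_-(a_t)g_+(b_{t+m})$. By the strong law of large numbers, the good times almost surely have density $c$.

Use Lemma \ref{l.eta} to choose $L$ with $\eta_L^{c/2}\le1/4$, and put $R=m+L$. These numbers do not depend on $a$ and $b$. Let $G_n$ be the event that at least $cn/2$ times in $\{0,\dots,n-R\}$ are good. Almost surely $G_n$ holds for all large $n$.

\emph{Step 2: the backward estimate.} Fix $n$ and a Borel set $I\subset Y$ whose indicator function is increasing. For $0\le t\le n-R$ define the event
\[
D_t=\{F_{t,t+m}(u_t)\le v_t,\quad F_{t,n}(u_t)\notin I,\quad F_{t+m,n}(v_t)\in I\}.
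\]
It belongs to the $\sigma$-algebra $\mathcal B_t$ generated by $(\omega_j,u_j,v_j)_{j\ge t}$. Condition on $\mathcal B_{t+R}$. Then $\phi=\mathbf 1_I\circ F_{t+R,n}$ is a fixed increasing function. The points $F_{t,t+m}(u_t)$ and $v_t$ are independent with law $\mu$, and they are independent of $F_{t+m,t+R}$. Hence
\[
\PP(D_t\mid\mathcal B_{t+R})=\int_O\big(P^L\phi(v)-P^L\phi(u)\big)\,d\mu^2(u,v)\le\eta_L.
\]
By successive conditioning, if $J\subset\{0,\dots,n-R\}$ lies in one residue class modulo $R$, then
\begin{equation}\label{e.prod}
\PP\Big(\bigcap_{t\in J}D_t\Big)\le\eta_L^{\#J}.
\end{equation}

Suppose that $a_n\notin I$ and $b_n\in I$. If $t$ is good, monotonicity gives
\[
F_{t,t+m}(u_t)\le a_{t+m}\le b_{t+m}\le v_t,\qquad F_{t,n}(u_t)\le a_n,\qquad b_n\le F_{t+m,n}(v_t),
\]
so $D_t$ occurs. On $G_n$, some residue class contains at least $cn/(2R)$ good times in $\{0,\dots,n-R\}$. Each class has at most $n/R$ elements in this range. Summing \eqref{e.prod} over the classes and their subsets of at least that size, we get
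\begin{equation}\label{e.main}
\PP(G_n,\ a_n\notin I,\ b_n\in I)\le R\,2^{n/R}\,\eta_L^{cn/(2R)}\le R\,2^{-n/R}.
\end{equation}

\emph{Step 3: conclusion.} Let $\phi\colon Y\to[0,1]$ be increasing. Apply \eqref{e.main} to $I=\{\phi>s\}$ and integrate over $s\in[0,1]$. This gives
\[
\EE\big[\mathbf 1_{G_n}(\phi(b_n)-\phi(a_n))\big]\le R\,2^{-n/R}.
\]
For $2^{-1/R}<q<1$, the series $\sum_nq^{-n}\mathbf 1_{G_n}(\phi(b_n)-\phi(a_n))$ therefore converges almost surely. Since $G_n$ holds for all large $n$, the theorem follows.
\end{proof}

\subsection{Two constructions}\label{ss.lift}
We remove decreasing maps by passing to a double cover, as is done for the interval in \cite{KV}. If $\kappa=1$, put $Y=S$ and $F_\alpha=f_\alpha$, and let $\Pi$ be the identity. If $\kappa=2$, put
\[
Y=\{(sx,s)\colon x\in S,\ s=\pm1\}\subset\R^{k+1},\qquad F_\alpha(sx,s)=(ss_\alpha f_\alpha(x),ss_\alpha),
\]
and $\Pi(y,s)=sy$. Each of the two sheets of $Y$ carries the relations $\le$ and $\ll$ of $\R^k$, and points on different sheets are incomparable. The maps $F_\alpha$ and the coordinate functions are increasing, and $\Pi\circ F_\alpha=f_\alpha\circ\Pi$. The map $\Pi$ is an isometry on each sheet, for both of our metrics. If $\kappa+1$ points of $Y$ project to a chain, for $\le$ or for $\ll$, then two of them lie on one sheet and are comparable for the same relation.

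Next, let $a\ll b$ in $Y$. We say that a set $D\subset Y$ is \emph{captured by $(a,b)$ at time $n$} if there is $j\le n$ such that $a\ll x_j$ and $x_n\ll b$ for all $x\in D$. In that case the later images of $D$ lie in order intervals:
\begin{equation}\label{e.capt}
F^t_\omega(D)\subset[F_{j,t}(a),F_{n,t}(b)]\qquad\text{for all }t\ge n.
\end{equation}
For either metric, the diameter of a non-empty order interval is the distance between its endpoints.

\subsection{Proof of Theorem \ref{t.dich}}
Spreading $\mu$ evenly over the sheets gives a stationary measure on $Y$. Since $\mu$ is extremal, almost every ergodic component of it projects to $\mu$. Let $\hat\mu$ be such a component. By \eqref{e.comp} we have $\hat\mu^2(O)>0$, so Theorem \ref{t.key} provides $q$ and $Y_0$.

(i) For $x,y\in S$ write $x\sim_\omega y$ if $\rho(f^n_\omega(x),f^n_\omega(y))=O(q^n)$. This is a jointly measurable equivalence relation, and
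\begin{equation}\label{e.equiv}
x\sim_\omega y\iff f_{\omega_0}(x)\sim_{\sigma\omega}f_{\omega_0}(y).
\end{equation}
Let $w(\omega,x)$ be the $\mu$-measure of the class of $x$. Theorem \ref{t.key}, applied to the arctangents of the coordinates, gives $\int w\,d(\PP\otimes\mu)\ge\hat\mu^2(O)>0$.

The passage to finitely many classes of equal mass is due to Le Jan \cite{LJ} for locally stable systems; see also \cite{Ne}. We give a proof that needs no continuity. For finite signed measures $\xi,\zeta$ put
\[
\langle\xi,\zeta\rangle_\omega=(\xi\otimes\zeta)\{x\sim_\omega y\}=\sum_W\xi(W)\zeta(W),
\]
where $W$ runs over the classes of $\sim_\omega$. By \eqref{e.equiv}, $\langle f_{\omega_0}\mu,f_{\omega_0}\mu\rangle_{\sigma\omega}=\langle\mu,\mu\rangle_\omega$. Since $\mu$ is stationary and $\omega_0$ is independent of $\sigma\omega$, also $\EE\langle f_{\omega_0}\mu,\mu\rangle_{\sigma\omega}=\EE\langle\mu,\mu\rangle_\omega$. Expanding the square, we obtain
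\[
\EE\langle f_{\omega_0}\mu-\mu,\,f_{\omega_0}\mu-\mu\rangle_{\sigma\omega}=0.
\]
So almost surely $f_{\omega_0}\mu$ and $\mu$ agree on every class of $\sim_{\sigma\omega}$. By \eqref{e.equiv}, this says that $w(\omega,x)=w(\sigma\omega,f_{\omega_0}(x))$. By ergodicity, $w$ is almost everywhere equal to a positive constant. Disjoint classes of this common mass cover almost all of $S$, so the constant is $1/d$ for an integer $d$.

(ii) For bounded Borel $\phi$, the integrals of $\phi$ against $(f_{\omega_0}\circ\dots\circ f_{\omega_{n-1}})\mu$ form a bounded martingale. So these measures converge almost surely to a measure $\mu_\omega$ on the compact space $[-\infty,\infty]^k$. Its mean is $\mu$, so it is carried by $S$. Reversing the order of the maps does not change the law, and therefore $f^n_\omega\mu$ converges to $\mu_\omega$ in distribution.

Among $d+1$ independent points with law $\mu$, two are almost surely equivalent. Hence $\EE\int\min_{i\ne j}\rho(y_i,y_j)\,d\mu_\omega^{d+1}=0$, and $\mu_\omega$ is carried by at most $d$ points.

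Let $\gamma_n=\EE(f^n_\omega\mu)^2$. Both marginals of $\gamma_n$ equal $\mu$. By \eqref{e.equiv} and the independence of $f^n_\omega$ and $\sigma^n\omega$,
\[
\gamma_n\{\rho<\delta\}\le\frac1d+\int\sup_j\gamma_j\{(x,y)\colon x\not\sim_{\omega'}y,\ \rho(x,y)<\delta\}\,d\PP(\omega').
\]
For almost every $\omega'$ and every $\varepsilon>0$, the $d$ classes contain compact subsets of total mass at least $1-\varepsilon$. These are at positive distance from each other, so the integrand is at most $2\varepsilon$ for small $\delta$. Letting $n\to\infty$ and then $\delta\to0$, we find $\EE\sum_y\mu_\omega(\{y\})^2\le1/d$. By the Cauchy--Schwarz inequality, a probability measure on at most $d$ points has sum of squared weights at least $1/d$, with equality only if it is uniform on $d$ points. This proves (ii).

(iii) Now $\hat\mu^2\{a\ll b\}>0$, so there are $a\ll b$ in $Y_0\cap\supp\hat\mu$. The open sets $\{y\gg a\}$ and $\{y\ll b\}$ have positive measure, and almost every orbit visits both infinitely often. By continuity, for almost every $(\omega,x)$ some neighbourhood of $x$ is captured by $(a,b)$. For each $j\le n$, the point $F_{j,n}(a)$ is almost surely in $Y_0$ and is independent of $\sigma^n\omega$. By Theorem \ref{t.key}, the intervals in \eqref{e.capt} have $\rho$-diameter $O(q^t)$. Projecting to $S$ gives (iii). \qed

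\subsection{Proof of Corollary \ref{c.one}}
Here $Y=S$. Let $V$ be the connected open set and put $S_0=Y_0\cap V$, a dense subset of $V$. The relation $\PP(x\sim_\omega y)=1$ is an equivalence relation on $S_0$, and it contains all ordered pairs. Given $z\in V$, choose $b\in S_0$ with $z\ll b$. All points of $S_0$ near $z$ are below $b$, so they lie in one class. This class is a locally constant function of $z\in V$, hence constant. Thus $S_0$ is a single class and $d=1$. Under the last hypothesis, $f_{\omega_0}(x)$ and $f_{\omega_0}(y)$ almost surely lie in $S_0$ for all $x,y\in S$, and the Markov property applies. \qed

\section{Proof of Theorem \ref{t.sync}}\label{s.sync}

We work on the space $Y$ of Section \ref{ss.lift}, which is now compact. By Assumption \ref{A}, every non-empty closed invariant subset of $Y$ contains a pair $a\ll b$. The constants $C<\infty$ and $q<1$ depend only on the random iteration and may increase from line to line.

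Call $x$ \emph{typical} for a measure if its empirical measures almost surely converge to that measure. The images of a typical point are almost surely typical. The closure $\overline O$ is preserved by the maps, and $|b-a|=\ell(b)-\ell(a)$ on it. So if $(a,b)\in\overline O$ and both points are typical for the same measure, then almost surely
\begin{equation}\label{e.ces}
\frac1n\sum_{j<n}|b_j-a_j|\longrightarrow0.
\end{equation}

Each minimal set $M\subset Y$ is the support of some ergodic stationary measure $\mu_M$. Typical points are dense in $M$, so we can fix two of them with $a_M\ll b_M$.

\begin{lemma}\label{l.capt}
There are finitely many minimal sets $M_i$, an integer $n_0$, and $\delta,\varepsilon>0$ with the following property. Every compact set of diameter at most $\delta$ is captured by one of the pairs $(a_{M_i},b_{M_i})$, at a time at most $n_0$, with probability at least $\varepsilon$.
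\end{lemma}

\begin{proof}
Say that $x$ \emph{reaches} an open set $V$ if $T^n\delta_x(V)>0$ for some $n\ge0$. This is an open condition on $x$. The closure of $\bigcup_n\supp T^n\delta_x$ is invariant, so it contains a minimal set $M$, and $x$ reaches every open set that meets $M$. Every point of $M$ has the same property.

Let $V$ be the set of points $y\gg a_M$ that reach $\{z\ll b_M\}$. It is open and contains $b_M$, so $x$ reaches $V$. By the Markov property, $\{x\}$ is captured by $(a_M,b_M)$ at some fixed time with positive probability. By continuity, so is a small closed ball around $x$. Cover $Y$ by the interiors of finitely many such balls, and take $\delta$ smaller than a Lebesgue number of the cover.
\end{proof}

Given $x\in Y$, apply the lemma at each time $jn_0$ to the closed ball of radius $\delta/2$ around $x_{jn_0}$. Let $\tau$ be the end of the first block of $n_0$ steps in which the ball is captured. Then $\tau$ is a stopping time, and by \eqref{e.capt},
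\begin{equation}\label{e.tau}
\PP(\tau>n)\le Cq^n\qquad\text{and}\qquad F^\tau_\omega(U)\subset[a,b].
\end{equation}
Here $U$ is a random neighbourhood of $x$. The points $a\le b$ are determined by the first $\tau$ symbols, and almost surely they are typical points of one set $M_i$. The same holds if $\tau$ is rounded up to a multiple of a fixed integer.

By \eqref{e.ces} and \eqref{e.tau}, the empirical measures of $x$ almost surely converge to one of the $\mu_{M_i}$. If $x\in M_i$, the limit is carried by $M_i$. Since distinct minimal sets are disjoint, every point of $M_i$ is typical for $\mu_{M_i}$.

\begin{lemma}\label{l.mean}
For all $a\le b$ in $M=M_i$ and all $n$, we have $\EE|b_n-a_n|\le Cq^n$.
\end{lemma}

\begin{proof}
For $a,b\in M$, let $\chi_n(a,b)$ be the probability that $F^n_\omega(b)\ll F^n_{\omega'}(a)$, where $\omega$ and $\omega'$ are independent. The functions $\chi_n$ are lower semicontinuous.

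Choose non-zero continuous functions $u,v\ge0$ on $M$ such that $a\ll b$ for all $a\in\supp u$ and $b\in\supp v$. By the mean ergodic theorem for $P\otimes P$, the Ces\`aro means of
\[
\int u(a)v(b)\,P^ju(a)\,P^jv(b)\,d\mu_M^2(a,b)
\]
converge to the squared norm of the projection of $u\otimes v$ onto the invariant functions. This limit is at least $(\int u\,d\mu_M\int v\,d\mu_M)^2>0$. By \eqref{e.ces}, it is unchanged if we replace $P^jv(b)$ by $P^jv(a)$. So $P^ju(z)P^jv(z)>0$ for some $j$ and some $z\in M$. Then $\chi_j(z,z)>0$, and $\chi_j>0$ on $W\times W$ for a neighbourhood $W$ of $z$ in $M$.

Let $(a,b)\in\overline O\cap M^2$. The orbit of $a$ visits each neighbourhood of $z$ with positive frequency. By \eqref{e.ces}, there is $n$ such that $a_n$ and $b_n$ both lie in $W$ with positive probability. Therefore $\chi_{n+j}(a,b)>0$. By compactness, there are $L$ and $\theta>0$ such that $\max_{n\le L}\chi_n\ge\theta$ on $\overline O\cap M^2$.

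For a bounded increasing Borel function $\phi$ on $M$, put
\[
[\phi]=\sup\{\phi(b)-\phi(a)\colon a\le b\text{ in }M\}.
\]
Then $[P\phi]\le[\phi]$. Given $a\le b$, choose $n\le L$ with $\chi_n(a,b)\ge\theta$. With probability at least $\theta$,
\[
F^n_\omega(a)\le F^n_\omega(b)\le F^n_{\omega'}(a)\le F^n_{\omega'}(b).
\]
On this event, the increments of $\phi$ over the first pair and over the last pair add up to at most $[\phi]$. Otherwise they add up to at most $2[\phi]$. Hence
\[
P^n\phi(b)-P^n\phi(a)\le(1-\theta/2)[\phi].
\]
Applying this to $P^{L-n}\phi$ gives $[P^L\phi]\le(1-\theta/2)[\phi]$. Finally, $\EE|b_n-a_n|\le[P^n\ell]$.
\end{proof}

\subsection{Proof of Theorem \ref{t.sync}}
(i) By Lemma \ref{l.mean}, after increasing $q$, the series $\sum_nq^{-n}|b_n-a_n|$ converges almost surely for all $a\le b$ in $M_i$. Apply this at the time $\tau$ of \eqref{e.tau}, and project to $S$.

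(ii) The measures $\Pi\mu_{M_i}$ are ergodic and stationary, and the empirical measures of each $x\in S$ almost surely converge to one of them. So there is no other ergodic stationary measure. Every point of the support $\Pi(M_i)$ is typical for $\Pi\mu_{M_i}$. Hence this support is minimal, and distinct measures have disjoint supports. Conversely, each minimal set is the support of an ergodic stationary measure.

(iii) It suffices to prove the statement on $Y$. Fix $z\in M_i$. By (i), there is an open ball $B_i$ in $Y$, centred at $z$ and of radius at most $\delta/2$, such that $\diam F^n_\omega(\overline{B_i})\to0$ with positive probability. The orbit of $z$ almost surely returns infinitely often to every neighbourhood of $z$. So for some $p_i\ge1$, we have $F^{p_i}_\omega(\overline{B_i})\subset B_i$ with positive probability. The same is then true with $p=\prod_ip_i$ in place of $p_i$.

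For a closed set $A$, let $\mathcal R(A)$ be the closure of $\bigcup_{x\in A}\supp T\delta_x$. By continuity, $\mathcal R^n(A)$ is the closure of $\bigcup_{x\in A}\supp T^n\delta_x$. Call $A$ \emph{$p$-minimal} if it is minimal among non-empty closed sets with $\mathcal R^p(A)\subset A$.

Let $A\subset M_i$ be $p$-minimal and let $0\le j<p$. If $A'\subset\mathcal R^j(A)$ is non-empty and closed with $\mathcal R^p(A')\subset A'$, then $\mathcal R^{p-j}(A')=A$, and so $\mathcal R^j(A)\subset A'$. Thus $\mathcal R^j(A)$ is $p$-minimal. The union of these $p$ sets is invariant, so it equals $M_i$. Each $M_i$ is therefore a finite disjoint union of $p$-minimal sets. On each such set $A$ fix a probability measure $\varsigma_A$ with $T^p\varsigma_A=\varsigma_A$.

Let $A\subset M_i$ be one of these sets, and choose $t$ such that $T^t\delta_x(B_i)>0$ for some $x\in A$. Consider the relatively open sets
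\[
\{x\in A\colon T^{t+pj}\delta_x(B_i)>0\},\qquad j\ge0.
\]
They cover $A$ by $p$-minimality, and they increase with $j$ by the choice of $p$. By compactness and lower semicontinuity, there are $n_1$ and $\varepsilon_1>0$ such that $T^{n_1}\delta_x(B_i)\ge\varepsilon_1$ for all $x\in A$.

Couple the chains started at $x,y\in A$ in rounds whose length is a fixed multiple of $p$, at least $n_1+n_0$. In each round use independent noises for $n_1$ steps and a common noise afterwards. The round succeeds if both points lie in $B_i$ after $n_1$ steps and are then captured together as in Lemma \ref{l.capt}. Each round starts in $A\times A$, so it succeeds with conditional probability at least $\varepsilon_1^2\varepsilon$. After the first success use a common noise forever. By Lemma \ref{l.mean}, the expected distance at time $n$ is at most $Cq^n$. Averaging over $y$ gives
\begin{equation}\label{e.mix}
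W_1(T^n\delta_x,T^n\varsigma_A)\le Cq^n\qquad\text{for }x\in A.
\end{equation}

Finally, let $x\in Y$, and take $\tau$ and $b$ as in \eqref{e.tau} with $\tau$ a multiple of $p$. Let $A(b)$ be the $p$-minimal set containing $b$, and put $\varsigma_x=\EE\,\varsigma_{A(b)}$. Then $T^p\varsigma_x=\varsigma_x$. Conditioning at time $\tau$ and using Lemma \ref{l.mean} and \eqref{e.mix}, we get
\[
W_1(T^n\delta_x,T^n\varsigma_x)\le\diam(Y)\,\PP(\tau>n/2)+Cq^{n/2}.
\]
In particular $\varsigma_x=\lim_nT^{pn}\delta_x$ is measurable in $x$. Take $\varsigma^*=\int\varsigma_x\,d\varsigma(x)$. \qed

\subsection{Proof of Corollary \ref{c.glob}}
The estimate implies uniqueness, because the distance $W_1$ between two stationary measures is at most $\EE\diam f^n_\omega(S)$.

Conversely, suppose that the stationary measure is unique. Then every point is typical for it, and \eqref{e.ces} holds for all $a\le b$ in $S$. The set $f_{\omega_0}(S)$ is a compact subset of $\inte S$, so it is covered by finitely many order intervals whose endpoints are rational points of $S$. Since $f^n_\omega(S)$ is connected, its diameter is at most the sum of the diameters of the images of these intervals. So the Ces\`aro means of $\diam f^n_\omega(S)$ tend to $0$ almost surely.

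For some $n$, then, $\diam f^n_\omega(S)\le\delta$ with positive probability. By Lemma \ref{l.capt}, the whole of $S$ is captured within $n+n_0$ steps with positive probability. The first block of this length in which this happens has an index with a geometric tail. Lemma \ref{l.mean} now gives the estimate. \qed

\section{Proof of Theorem \ref{t.gen}}\label{s.gen}

We show that for a dense set of maps $f_1$, all flat invariant sets lie in one countable union of hypersurfaces. We then perturb $f_2$ so that it pushes every such set out of this union.

In this section we use the norm $\|v\|=\min\{t\colon-t\mathbf e\le v\le t\mathbf e\}$. A matrix $B$ that preserves $K$ satisfies $\|B\|=\|B\mathbf e\|$. A matrix is \emph{strongly positive} if it maps $K\setminus\{0\}$ into $\inte K$. Given a compact set $\mathcal A$ of strongly positive matrices, choose $c\in(0,1)$ such that
\begin{equation}\label{e.pos}
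c\|v\|\mathbf e\le Av\le c^{-1}\|v\|\mathbf e\qquad\text{for all }A\in\mathcal A,\ v\in K,
\end{equation}
and put $\gamma=1-c^2/2$. The next lemma is a form of the classical Birkhoff--Hopf estimates.

\begin{lemma}\label{l.pos}
Let $B=A_n\cdots A_1$ and $B'=A_n'\cdots A_1'$, with $n\ge1$ and all factors in $\mathcal A$.
\begin{enumerate}
\item[(a)] If $v\in K$, then $\|Bv\|\ge c^2\|B\|\|v\|$.
\item[(b)] If neither $Bv$ nor $-Bv$ lies in $\inte K$, then $\|Bv\|\le2\gamma^n\|B\|\|v\|$.
\item[(c)] If $\|A_j-A_j'\|\le c\varepsilon$ for all $j$, then $\|B'\|\le e^{\varepsilon n}\|B\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in K$, \eqref{e.pos} gives $A_1v\ge c^2\|v\|A_1\mathbf e$, which proves (a). Under the hypothesis of (c) it gives $A_j'v\le(1+\varepsilon)A_jv$, which proves (c).

For (b), let $v_j$ and $\mathbf e_j$ be the images of $v$ and $\mathbf e$ under $A_j\cdots A_1$. Let $[m_j,M_j]$ be the smallest interval with $m_j\mathbf e_j\le v_j\le M_j\mathbf e_j$. These intervals are nested. One of the vectors $v_j-m_j\mathbf e_j$ and $M_j\mathbf e_j-v_j$ of $K$ has norm at least $\frac12(M_j-m_j)\|\mathbf e_j\|$. By \eqref{e.pos}, its image under $A_{j+1}$ is at least $\frac12c^2(M_j-m_j)\mathbf e_{j+1}$. Hence $M_n-m_n\le2\gamma^n\|v\|$. The hypothesis forces $m_n\le0\le M_n$, so $\|v_n\|\le(M_n-m_n)\|\mathbf e_n\|$.
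\end{proof}

The next proposition uses the ideas of \cite{PT} and is close to results of Tak\'a\v{c} \cite{Ta} and Mierczy\'nski \cite{Mi}. We prove it in the form that we need.

\begin{proposition}\label{p.det}
Let $h\colon S\to\inte S$ be $C^1$ with strongly positive derivative. Suppose that the spectral radius of $Dh^n(z)$ differs from $1$ whenever $n\ge1$ and $h^n(z)=z$. Then the set $\Lambda$ of points whose forward $h$-orbit is unordered is a countable union of unordered sets.
\end{proposition}

\begin{proof}
The set $\Lambda$ is compact and $h(\Lambda)\subset\Lambda$. Let $\mathcal A$ be the convex hull of $Dh(S)$. Then $h^n(y)-h^n(x)=B(y-x)$, where $B$ is the product of the averages of $Dh$ over the segments from $h^j(x)$ to $h^j(y)$, $0\le j<n$.

Fix $\varepsilon>0$ with $\gamma e^{2\varepsilon}<1$. By Lemma \ref{l.pos}, there is $\delta>0$ with the following property. Suppose that $h^j(x)$ and $h^j(y)$ are within $\delta$ of $h^j(z)$ for all $j<n$. If $x\le y$, then
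\begin{equation}\label{e.low}
\|h^n(y)-h^n(x)\|\ge c^2e^{-\varepsilon n}\|Dh^n(z)\|\,\|y-x\|.
\end{equation}
If $\{h^n(x),h^n(y)\}$ is unordered, then
\begin{equation}\label{e.up}
\|h^n(y)-h^n(x)\|\le2\gamma^ne^{\varepsilon n}\|Dh^n(z)\|\,\|y-x\|.
\end{equation}

\emph{Step 1: an ergodic $h$-invariant measure $\eta$ on $\Lambda$ with top Lyapunov exponent at most $0$ is carried by a periodic sink.} Take $x\in\supp\eta$ whose orbit is dense in $\supp\eta$, and $C\ge1$ with $\|Dh^n(x)\|\le Ce^{\varepsilon n}$ for all $n$. The set $\supp\eta$ is unordered, being the closure of an unordered set. If $y\in\supp\eta$ and $\|y-x\|\le\delta/(2C)$, then induction and \eqref{e.up} with $z=x$ give
\[
\|h^n(y)-h^n(x)\|\le(\gamma e^{2\varepsilon})^n\delta\qquad\text{for all }n.
\]
So a compact set of positive measure has images whose diameters tend to $0$. By invariance $\eta$ has an atom, and hence it is carried by a periodic orbit. The spectral radius along this orbit is at most $1$. By hypothesis it is less than $1$.

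\emph{Step 2: outside the basins of the sinks.} Let $\Lambda'$ be the set of points of $\Lambda$ that lie in no such basin. It is compact and forward invariant. We claim that $\sup_n\|Dh^n(x)\|=\infty$ for every $x\in\Lambda'$.

By Lemma \ref{l.pos}(a), the continuous functions $\varphi_n=\log(c^2\|Dh^n\|)$ satisfy $\varphi_{n+j}\ge\varphi_j\circ h^n+\varphi_n$. Cutting an orbit into blocks of length $L$ in the $L$ possible ways gives
\[
L\varphi_n(x)\ge\sum_{j<n}\varphi_L(h^j(x))-C_L,
\]
with $C_L$ independent of $n$. If $\varphi_n(x)$ were bounded above, a limit $\eta$ of the empirical measures of $x$ would satisfy $\int\varphi_L\,d\eta\le0$ for all $L$. Some ergodic component of $\eta$ would then be carried by $\Lambda'$ and have top exponent at most $0$. This contradicts Step 1 and proves the claim.

By the claim, Lemma \ref{l.pos}(a) and compactness, there are $L$ and $\delta'>0$ such that every pair $x\ll y$ in $\Lambda'$ at distance at most $\delta'$ at least doubles its distance at some time $n\le L$. By \eqref{e.pos}, one step multiplies the distance of an ordered pair by at least $c$. So every pair $x\ll y$ in $\Lambda'$ gets farther apart than $\delta'$ at some time. From then on its distance is at least $c\delta'$ along a sequence of times with gaps at most $L$, and thus at least $c^{L+1}\delta'$ at all times.

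Consequently, a finite $\ll$-chain in $\Lambda'$ has an image whose points are $c^{L+1}\delta'$-separated. The lengths of such chains are therefore bounded, and $\Lambda'$ is a finite union of unordered sets.

\emph{Step 3: inside the basins.} There are countably many sinks. So $\Lambda\setminus\Lambda'$ is a countable union of sets
\[
W_z=\{x\in\Lambda\colon\|h^n(x)-h^n(z)\|\to0\},
\]
with $z$ periodic. We show that $W_z$ is unordered. Suppose that it contains $x\ll y$. Replacing the three points by iterates, we may assume that the orbits of $x$ and $y$ stay within $\delta$ of that of $z$. The closure of the orbit of $x$ is unordered and contains the orbit of $z$, so \eqref{e.up} applies to the pair $x,z$. Likewise it applies to $y,z$. Therefore
\[
\|h^n(y)-h^n(x)\|\le4\delta\gamma^ne^{\varepsilon n}\|Dh^n(z)\|.
\]
Since $\gamma e^{2\varepsilon}<1$, this contradicts \eqref{e.low} for large $n$.
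\end{proof}

\begin{lemma}\label{l.tr}
Let $V$ be a finite-dimensional vector space and $U$ an open subset of a Euclidean space. Let the surjective linear maps $L_z\colon V\to\R^b$ and the vectors $w(z)\in\R^b$ be $C^1$ in $z\in U$. If $Z\subset U$ has Hausdorff dimension less than $b$, then for Lebesgue almost every $\theta\in V$ there is no $z\in Z$ with $L_z\theta=w(z)$.
\end{lemma}

\begin{proof}
Locally in $z$, write $V=V'\oplus V''$ with $L_z|_{V'}$ invertible. The excluded parameters form the image of $Z\times V''$ under the $C^1$ map
\[
(z,\theta'')\mapsto\theta''+(L_z|_{V'})^{-1}(w(z)-L_z\theta'').
\]
This image has dimension less than $b+\dim V''=\dim V$.
\end{proof}

\subsection{Proof of Theorem \ref{t.gen}}
(i) Suppose that a uniformly convergent sequence of tuples has non-empty closed flat invariant sets. A Hausdorff limit of a subsequence of these sets is flat, since $\ll$ is open, and it is invariant for the limit tuple. So $\mathcal G^r$ is open.

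For density, start with any tuple. Precompose each map with a homothety of ratio slightly less than $1$ centred in $\inte S$. Then convolve with a non-negative mollifier and add a small positive multiple of $s_i\ell(x)\mathbf e$. These operations preserve monotonicity and are $C^r$-small. We may thus assume that each $f_i$ is $C^\infty$ near $S$ and that $s_iDf_i$ is strongly positive on $S$. The last property is $C^1$-open and implies monotonicity. Let $V_j$ be the space of polynomial self-maps of $\R^k$ of degree at most $j$.

We first perturb $f_1$ by a standard Kupka--Smale argument, as in \cite{HSY}. Put $f=f_1+\sum_{n\ge1}\theta_n$, where the $\theta_n$ are independent and $\theta_n$ is uniform in a ball of $V_{2n}$ centred at $0$. Choose the radii so that the sum always converges and is $C^\infty$-small near $S$. Fix $n$ and condition on all terms except $\theta_n$. Apply Lemma \ref{l.tr} to $z=(x_1,\dots,x_n,A_1,\dots,A_n)$, where the $x_j\in\inte S$ are distinct and the $A_j$ are matrices, and to the equations
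\[
f(x_j)=x_{j+1},\qquad Df(x_j)=A_j\qquad(j\bmod n).
\]
These are $b=n(k+k^2)$ affine equations in $\theta_n$, and they are independent by Hermite interpolation. The set $Z=\{\det((A_n\cdots A_1)^2-I)=0\}$ has dimension at most $b-1$. So we can choose $f$ such that, at every periodic point of least period $n$, neither $1$ nor $-1$ is an eigenvalue of $Df^n$.

Then $f$ has countably many periodic points. The spectral radius of a strongly positive matrix is an eigenvalue, so $h=f^2$ satisfies the hypotheses of Proposition \ref{p.det}. Hence its set $\Lambda$ lies in a countable union of Lipschitz hypersurfaces.

Now put $g=f_2+\theta$ with $\theta\in V_k$. For almost every $\theta$, the following hold:
\begin{enumerate}
\item[(1)] $g(z)\notin\Lambda$ for every periodic point $z$ of $f$;
\item[(2)] there is no $x\in\inte S$ such that $x,f(x),\dots,f^k(x)$ are distinct and are all mapped into $\Lambda$ by $g$.
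\end{enumerate}
Property (1) holds because $\Lambda$ has Lebesgue measure zero. For (2), apply Lemma \ref{l.tr} to $z=(x,y_0,\dots,y_k)$ and the equations $g(f^j(x))=y_j$. By Lagrange interpolation, these are $k(k+1)$ independent affine equations in $\theta$. The set of $z$ with all $y_j\in\Lambda$ has dimension at most
\[
k+(k+1)(k-1)=k(k+1)-1.
\]

Take a small $\theta$ with both properties, and suppose that $M\ne\emptyset$ is flat and invariant under $f$ and $g$. Since $h$ preserves $\ll$, an $h$-orbit that contains a pair $x\ll y$ contains arbitrarily long chains. Hence $M\subset\Lambda$. By (1), $M$ contains no periodic point of $f$. So for $x\in f(M)$ the points $x,\dots,f^k(x)$ are distinct, and $g$ maps them into $M\subset\Lambda$. This contradicts (2). Therefore $(f,g,f_3,\dots,f_N)\in\mathcal G^r$.

(ii) By the proof of (i), the tuples in $\mathcal G^r$ for which all the $s_iDf_i$ are strongly positive form an open and dense set. Take such a tuple, and let $\mathcal A$ be the convex hull of the matrices $s_iDf_i(x)$. After one step we may assume that $x\in\inte S$. By Theorem \ref{t.sync}(i), almost surely there is $y\gg x$ in $S$ with $\|f^n_\omega(y)-f^n_\omega(x)\|=O(q^n)$.

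Fix $\varepsilon>0$. From some time on, the average of the derivative between the two orbits is within $c\varepsilon$ of the derivative along the orbit of $x$. Parts (a) and (c) of Lemma \ref{l.pos}, applied from that time, give $c'>0$ such that
\[
\|f^n_\omega(y)-f^n_\omega(x)\|\ge c'e^{-\varepsilon n}\|Df^n_\omega(x)\|
\]
for all large $n$. As $\varepsilon$ is arbitrary, (ii) holds with $\lambda=\log q$.

(iii) One inclusion follows from (i) and Theorem \ref{t.sync}. For the other, take a tuple of increasing maps with a non-empty closed unordered invariant set $M$, and define
\[
H(x)=\sup\{t\colon z+t\mathbf e\le x\text{ for some }z\in M\}.
\]
This function is finite and increasing, and $H(x+t\mathbf e)=H(x)+t$. Hence it is continuous. It vanishes on $M$, because $M$ is unordered. For small $\varepsilon>0$, the maps
\[
g_i=f_i+\min\{\max\{H,0\},\varepsilon\}\,\mathbf e
\]
form a nearby tuple in $\mathcal M^0$, and $g_i=f_i$ on $M$. If $z\in M$, $y\in S$ and $y\ge z+t\mathbf e$ with $0<t\le\varepsilon$, then $g_i(y)\ge g_i(z)+t\mathbf e$. By induction, for $z\in M\cap\inte S$ and small $t>0$, the orbits of $z$ and $z+t\mathbf e$ stay at distance at least $t$ for every $\omega$. So no neighbourhood of $z$ is contracted. \qed

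\section{The Poisson equation. Proof of Theorem \ref{t.clt}}\label{s.clt}

As in \cite{MS}, we use the method of Gordin and Lif\v{s}ic \cite{GL}. Let $M=\supp\mu_i$ and $\bar\phi=\phi-\int\phi\,d\mu_i$. For $x\in M$, the measure $\delta_x^*=\lim_nT^{pn}\delta_x$ of Theorem \ref{t.sync}(iii) is carried by $M$. The average $\frac1p\sum_{j<p}T^{n+j}\delta_x^*$ is stationary, so it equals $\mu_i$. Hence $\frac1p\sum_{j<p}P^{n+j}\bar\phi=O(q^n)$ uniformly on $M$. The continuous functions
\[
\psi_n=\frac1p\sum_{j=0}^{p-1}\ \sum_{t=0}^{n+j-1}P^t\bar\phi
\]
satisfy
\[
\psi_{n+1}-\psi_n=\bar\phi-(I-P)\psi_n=\frac1p\sum_{j<p}P^{n+j}\bar\phi.
\]
So they converge uniformly on $M$ to a continuous solution $\psi$ of $(I-P)\psi=\bar\phi$.

Let $x\in M$ and $Z_j=f^j_\omega(x)$. Up to a bounded term, $\sum_{j<n}\bar\phi(Z_j)$ is a martingale with bounded increments $\psi(Z_{j+1})-P\psi(Z_j)$. Their conditional variances are $v(Z_j)$, where $v=P(\psi^2)-(P\psi)^2$ is continuous. By Theorem \ref{t.sync}(ii), the Ces\`aro means of $v(Z_j)$ converge almost surely to $\beta_i^2=\int v\,d\mu_i$. A martingale with bounded increments whose averaged conditional variances converge to a constant satisfies the functional central limit theorem with that variance; see \cite[Theorem 18.2]{Bi}, or use Doob's inequality if the constant is $0$. This proves the theorem for $x\in M$.

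For general $x\in S$, lift $x$ to $Y$ and take $\tau$ and $b$ as in \eqref{e.tau}. Up to a null set, $\Omega_i(x)$ is the event $\{\Pi(b)\in M\}$, which is determined at time $\tau$. By Lemma \ref{l.mean}, the distances between the orbit of $x$ after time $\tau$ and the orbit of $\Pi(b)$ are almost surely summable. The partial sums of $\bar\phi$ along the two orbits therefore differ by an almost surely bounded amount. Conditioning at time $\tau$ and applying the previous case to $\Pi(b)$ ends the proof. \qed

\begin{thebibliography}{99}

\bibitem{BM} P. G. Barrientos and D. Malicet, \emph{Mostly contracting random maps}, arXiv:2412.03729.

\bibitem{BL} R. N. Bhattacharya and O. Lee, \emph{Asymptotics of a class of Markov processes which are not in general irreducible}, Ann. Probab. 16 (1988), 1333--1347.

\bibitem{Bi} P. Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, 1999.

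\bibitem{BS} O. Butkovsky and M. Scheutzow, \emph{Couplings via comparison principle and exponential ergodicity of SPDEs in the hypoelliptic setting}, Comm. Math. Phys. 379 (2020), 1001--1034.

\bibitem{CS} I. Chueshov and M. Scheutzow, \emph{On the structure of attractors and invariant measures for a class of monotone random systems}, Dyn. Syst. 19 (2004), 127--144.

\bibitem{DF} L. E. Dubins and D. A. Freedman, \emph{Invariant probabilities for certain Markov processes}, Ann. Math. Statist. 37 (1966), 837--848.

\bibitem{FGS} F. Flandoli, B. Gess and M. Scheutzow, \emph{Synchronization by noise for order-preserving random dynamical systems}, Ann. Probab. 45 (2017), 1325--1350.

\bibitem{FS} S. Foss and M. Scheutzow, \emph{Compressibility and stochastic stability of monotone Markov chains}, arXiv:2403.15259.

\bibitem{GL} M. I. Gordin and B. A. Lif\v{s}ic, \emph{The central limit theorem for stationary Markov processes}, Soviet Math. Dokl. 19 (1978), 392--394.

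\bibitem{Hi} M. W. Hirsch, \emph{Stability and convergence in strongly monotone dynamical systems}, J. Reine Angew. Math. 383 (1988).

\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992), 217--238.

\bibitem{KS} T. Kamihigashi and J. Stachurski, \emph{An order-theoretic mixing condition for monotone Markov chains}, Statist. Probab. Lett. 82 (2012), 262--267.

\bibitem{Ki} Y. Kifer, \emph{Ergodic theory of random transformations}, Birkh\"auser, 1986.

\bibitem{KV} V. Kleptsyn and D. Volk, \emph{Physical measures for nonlinear random walks on interval}, Mosc. Math. J. 14 (2014), 339--365.

\bibitem{Ku} Yu. G. Kudryashov, \emph{Bony attractors}, Funct. Anal. Appl. 44 (2010), 219--222.

\bibitem{LJ} Y. Le Jan, \emph{\'Equilibre statistique pour les produits de diff\'eomorphismes al\'eatoires ind\'ependants}, Ann. Inst. H. Poincar\'e Probab. Statist. 23 (1987), 111--120.

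\bibitem{Mal} D. Malicet, \emph{Random walks on $\mathrm{Homeo}(S^1)$}, Comm. Math. Phys. 356 (2017), 1083--1116.

\bibitem{MS} E. Matias and E. Silva, \emph{Random iterations of maps on $\R^k$: asymptotic stability, synchronization and functional central limit theorem}, arXiv preprint, January 2020.

\bibitem{Mi} J. Mierczy\'nski, \emph{On monotone trajectories}, Proc. Amer. Math. Soc. 113 (1991), 537--544.

\bibitem{Ne} J. Newman, \emph{Synchronisation of almost all trajectories of a random dynamical system}, arXiv:1511.08831.

\bibitem{PT} P. Pol\'a\v{c}ik and I. Tere\v{s}\v{c}\'ak, \emph{Convergence to cycles as a typical asymptotic behavior in smooth strongly monotone discrete-time dynamical systems}, Arch. Rational Mech. Anal. 116 (1992), 339--360.

\bibitem{SZ} D. Shirokoff and P. Zaleski, \emph{Convergence of Markov chains for constant step-size stochastic gradient descent with separable functions}, arXiv preprint, 2024.

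\bibitem{Sm} S. Smale, \emph{On the differential equations of species in competition}, J. Math. Biol. 3 (1976), 5--7.

\bibitem{Ta} P. Tak\'a\v{c}, \emph{Domains of attraction of generic $\omega$-limit sets for strongly monotone semiflows}, Z. Anal. Anwend. 10 (1991), 275--317.

\end{thebibliography}

\end{document}
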